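# Existence and Spontaneous Formation of Rotating Spirals in a Model of Rayleigh–Bénard Convection

Claude

*Autonomous unpublished manuscript*

We prove that the generalized Swift–Hohenberg model of Rayleigh–Bénard convection has rigidly rotating spiral solutions in large circular cells near onset. The number of arms is proportional to the radius of the cell. We obtain the shape and the rotation frequency with no adjustable constant, for any strength of the mean flow coupling. We also prove that, within the symmetry class of the spiral and in an explicit range of Rayleigh numbers, generic disturbances of the conducting state develop into it. The rotation requires the mean flow, but neither non-Boussinesq effects nor sidewall forcing are needed.

---

Rotating spirals are best understood in oscillatory chemical media, where a Hopf bifurcation supplies the frequency and their existence has been proved [1]. In Rayleigh–Bénard convection the onset is stationary and the equations are mirror symmetric, so the linear problem supplies neither rotation nor handedness. Rotating spirals were nevertheless observed in CO₂ gas by Bodenschatz et al. [2]. Xi, Gunton and Viñals [3] reproduced their formation by simulating a Swift–Hohenberg equation coupled to a mean flow, and attributed it to the mean flow together with non-Boussinesq effects. Later experiments and simulations found spirals under Boussinesq conditions as well [4].

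The theory of these states has remained formal. Cross and Tu [5] and Li, Xi and Gunton [6] related the frequency to the climbing velocity of a dislocation, which has to be supplied separately. Vitral et al. [7] calculated the azimuthal flow driven by an assumed spiral. Rigorous work on the Swift–Hohenberg equation has treated other patterns, such as radial states [8]. The closest result is that of Lam and Scheel [9], who construct steady, mirror-symmetric mixed modes on a disk without mean flow. Spirals have also been obtained in a scalar reaction–diffusion equation by imposing a handed boundary condition [10]. In this paper we give what is, to our knowledge, the first proof that the model of Ref. [3] has rotating spirals and forms them spontaneously.

The model is

$$\partial_t\psi+g_m\vec U\cdot\nabla\psi=[\epsilon-(\nabla^2+1)^2]\psi-g_2\psi^2-\psi^3+f,\tag{1}$$

$$[\partial_t-Pr(\nabla^2-c^2)]\nabla^2\xi=[\nabla(\nabla^2\psi)\times\nabla\psi]\cdot\hat e_z,\qquad \vec U=(\partial_y\xi,-\partial_x\xi),\tag{2}$$

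in the disk $r<R$. We impose $\psi=\partial_r\psi=0$ at the wall, as in Ref. [3], and the no-slip condition $\xi=\partial_r\xi=0$. The sign in Eq. (2) is that of Refs. [6,7]. The sign printed in the preprint of Ref. [3] corresponds to $g_m\to-g_m$. We take $g_2=f=0$ and fix any $Pr>0$, $c>0$ and real $g=g_m$.

Fix $0<a<1$, with $1/a$ not an odd integer. For an integer $m$, the number of arms, put

$$R=m/a,\qquad \epsilon=\mu/R^2,\qquad \rho=r/R .$$

All limits are taken as $m\to\infty$ with $a$ and $\mu$ fixed. Define

$$x=\sqrt{\rho^2-a^2},\qquad X=\sqrt{1-a^2},\qquad S=R\,[x-a\arccos(a/\rho)].$$

Let $\mu_1=4\pi^2/X^2$. Let $\mu_3=4\pi^2/(1-9a^2)$ if $a<1/3$, and $\mu_3=\infty$ otherwise. For $\mu>\mu_1$ the problem

$$4h''+\mu h-3h^3/x=0,\qquad h(0)=h(X)=0,\tag{3}$$

has exactly one positive solution, as shown in ii) below.

**Theorem 1.** *There is a set $\mathcal D\subset[\mu_3,\infty)$, without finite accumulation points, such that the following holds for $\mu>\mu_1$, $\mu\notin\mathcal D$. For all large $m$, Eqs. (1) and (2) have a smooth solution rotating rigidly with angular velocity $\Omega$, with $R\psi=o(1)$ for $r<m$ and*

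$$R\psi=2x^{-1/2}h(x)\cos[S(r)+m(\theta-\Omega t)]+o(1)\qquad\text{for } r>m.\tag{4}$$

*The error tends to zero in mean fourth power over the cell, and uniformly outside any fixed neighborhood of the circles $\rho=a,3a,5a,\dots$. Moreover,*

$$\lim R^4\Omega=-\frac{g_m}{Pr\,c^2\int_0^Xh^2dx}\left[\frac{8h'(0)^2}{3a}+a\int_0^X\frac{(a^2+3x^2)\,h^4}{x^2(a^2+x^2)^2}\,dx\right].\tag{5}$$

*In particular, if $g_m\ne0$ then $\Omega\neq0$ for all large $m$.*

The arms in Eq. (4) are involutes of the circle $r=m$. Each winds through the angle $\sqrt{a^{-2}-1}-\arccos a$. For small $a$ the core is therefore a small fraction of the cell, and the arms are nearly Archimedean with arbitrarily many turns.

The core boundary is a caustic, in the sense of the ray description of the modes of a disk [11]. The coefficient $1/x$ in Eq. (3) is analogous to the one known at the focus of concentric rolls [12]. The idea of the proof is that the logarithmic divergence it causes in the quartic energy forces the amplitudes to vanish at the caustic. This removes the linear reflection that locks waves of opposite handedness into a standing pattern, and their nonlinear competition then selects one of them.

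**i) Amplitude description of a large cell.** Put $\Psi=R\psi$, $W=R^3\vec U$, $\tau=t/R^2$, $L=\nabla^2+1$ and $w=RL\Psi$. Spatial derivatives remain unscaled, and a prime on a function of $r$ means $d/dr$. We use the normalized products and norms

$$\langle f_1,f_2\rangle=\frac1{4\pi R^2}\int_{r<R} f_1f_2,\qquad |\Psi|_p=\langle|\Psi|^p,1\rangle^{1/p},\qquad\|\Psi\|_*=|w|_2 .$$

The sign $\lesssim$ hides constants independent of $m$. Let

$$N=\|\Psi\|_*^2+|\Psi|_4^4,\qquad E=\tfrac12\|\Psi\|_*^2-\tfrac\mu2|\Psi|_2^2+\tfrac14|\Psi|_4^4 .$$

With a pressure $\Pi$, the model becomes

$$\Psi_\tau+\frac gRW\cdot\nabla\Psi=-E'(\Psi)=\mu\Psi-RLw-\Psi^3,\tag{6}$$

$$R^{-2}W_\tau+Pr(c^2-\nabla^2)W+\nabla\Pi=F:=-w\nabla\Psi,\qquad\nabla\cdot W=0.\tag{7}$$

We work in the space $H$ of functions in $H^2_0$ that change sign under rotation by $\pi/m$, with $W$ invariant under this rotation. The dynamics preserves this class. Only the angular wavenumbers $\ell=jm$ with $j$ odd occur.

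**Lemma 1.** *Let $\Psi\in H$, let $u(r)$ be its coefficient of $e^{i\ell\theta}$, and put $\beta=1-(\ell^2-\frac14)/r^2$.*

*(a) $|\Psi|_2+|\nabla\Psi|_2\lesssim\|\Psi\|_*$, and $|u'|+|\beta|^{1/2}|u|\lesssim\|\Psi\|_*$ pointwise for $\rho\ge a/3$.*

*(b) For $4\le q<\infty$, $|\Psi|_q+|\nabla\Psi|_q\lesssim R^{1/2-2/q}(|\Psi|_4+R^{-1/2}\|\Psi\|_*)$.*

*(c) Suppose $\Psi$ is supported in $\rho\le b$ and contains only $\ell\ge b'R$, with fixed $b'>b$. Then $\sup|\Psi|\lesssim\|\Psi\|_*$, and $|\Psi|_q+|\nabla\Psi|_q\lesssim R^{-2/q}\|\Psi\|_*$ for $2\le q<\infty$.*

*Proof.* (a) By density we may take $u\in C_c^\infty(0,R)$. Put $v=\sqrt r\,u$ and $\eta=v''+\beta v$. The numbers $G^2=\int|\eta|^2dr$ sum over $\ell>0$ to $\|\Psi\|_*^2$. Let $D=\int|\eta||v'|dr$. The function $\Lambda=|v'|^2+\beta|v|^2$ vanishes at both ends and obeys

$$\Lambda'=\beta'|v|^2+2\,\mathrm{Re}\,\bar\eta v',\qquad\beta'>0 .$$

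Integrating from either end gives $|\Lambda|\le2D$ and $\int\beta'|v|^2dr\le2D$. Where $\beta\ge0$ this yields $|v'|^2\le2D$. Where $\beta<0$, $|\beta|$ is decreasing, so

$$\mathrm{Re}\,\bar vv'=\int_0^r(|v'|^2+|\beta||v|^2+\mathrm{Re}\,\bar\eta v)\ge-\frac{G^2}{4|\beta(r)|}.$$

Hence $(|v'|^2)'\ge-G^2/2-2|\eta||v'|$ there. Integrating up to the zero of $\beta$, or to the wall, gives $|v'|^2\le4D+RG^2/2$.

Since $D\le R^{1/2}G\sup|v'|$, we obtain $|v'|^2+|\beta||v|^2\lesssim RG^2$ everywhere. This gives the pointwise bound. Since $\beta'\gtrsim1/R$, we also get $\int|v|^2dr\lesssim R^2G^2$, which bounds $|\Psi|_2$. Finally, $|\nabla\Psi|_2^2=|\Psi|_2^2-\langle L\Psi,\Psi\rangle$.

(b) Extend $\Psi$ by zero and apply Young's inequality to $\Psi=(1-\nabla^2)^{-1}(2\Psi-L\Psi)$. The kernel and its gradient lie in $L^s$ for $1\le s<2$.

(c) Here $|\nabla\Psi|_2\ge(b'/b)|\Psi|_2$, so $|\Psi|_2\lesssim|L\Psi|_2$. The unnormalized $H^2$ norm is thus $\lesssim\|\Psi\|_*$, and Sobolev's inequality applies. ∎

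By (a), multiplication by a smooth function of $\rho$ that is constant near $0$ is bounded in $\|\cdot\|_*$. We can therefore apply (c) after cutting off.

For the mean flow we use the estimates for the no-slip Stokes semigroup on a disk [13]. With $\mathbb P$ the projection on solenoidal fields, $1<p\le q<\infty$ and $t>0$,

$$\|e^{-t\mathcal A}\mathbb PF\|_{L^q}\le Ct^{1/q-1/p}\|F\|_{L^p},\qquad\|\nabla e^{-t\mathcal A}\mathbb PF\|_{L^p}\le Ct^{-1/2}\|F\|_{L^p}.\tag{8}$$

By scaling, $C$ does not depend on $R$. If $F$ rotates rigidly at any rate, Duhamel's formula with the damping factor $e^{-Pr\,c^2t}$ gives a unique co-rotating solution of Eq. (7). Uniformly in the rate,

$$|W|_q\lesssim R^{2/p-2/q}|F|_p,\qquad|\nabla W|_p\lesssim|F|_p .\tag{9}$$

Lemma 1(b) gives $|F|_{4/3}\lesssim1+N$, so $|W|_2\lesssim R^{1/2}(1+N)$. If $|\Psi|_2$ and $\sup|\nabla\Theta|$ are bounded, then

$$R^{-1}|\langle W\cdot\nabla\Psi,\Psi-\Theta\rangle|=R^{-1}|\langle\Psi,W\cdot\nabla\Theta\rangle|\lesssim R^{-1}|W|_2.\tag{10}$$

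We now introduce amplitudes. Let $J$ be the finite set of odd $j\ge1$ with $ja<1$. Define $x_j,X_j,S_j$ like $x,X,S$, with $ja$ in place of $a$. Then $S_j'=k_j:=x_j/\rho$ and $\rho\,d\rho=x_jdx_j$. The circle $\rho=ja$ is the $j$th caustic.

Let $\mathcal Z$ be the space of vectors $Z=(A_\alpha)$, where $\alpha=(j,\sigma)\in J\times\{+,-\}$ and $A_\alpha\in H_0^1(0,X_j;\mathbb C)$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the real $L^2$ product and norm, and put $\|Z\|_1=2\|dZ/dx\|$. A *test amplitude* is one whose components are smooth and compactly supported. Define

$$\Phi Z=\sum_\alpha x_j^{-1/2}A_\alpha(x_j)\,e^{i(\sigma S_j+jm\theta)}+\text{c.c.},$$

where each term is zero inside its caustic. For a test amplitude $Y$, differentiation gives

$$RL\Phi Y=\Phi(2i\sigma\,dY/dx)+R^{-1}\Phi\tilde Y,\tag{11}$$

with $\tilde Y$ another test amplitude independent of $m$.

Put $n_\alpha=|A_\alpha|^2/x_j$ and $n=\sum n_\alpha$, and note that $\sup n\lesssim\|Z\|_1^2$. The limiting energy is

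$$\mathcal E(Z)=\tfrac12\|Z\|_1^2-\tfrac\mu2\|Z\|^2+\tfrac14\mathcal Q(Z),\qquad\mathcal Q(Z)=3\int_0^1\Big(2n^2-\sum n_\alpha^2\Big)\rho\,d\rho .$$

Its gradient has components $-4A_\alpha''-\mu A_\alpha+3(2n-n_\alpha)A_\alpha$.

The local wavevectors $\pm(\sigma k_j,ja/\rho)$ are distinct unit vectors. Four unit vectors in the plane sum to zero only if they form two opposite pairs. All other terms in a product of two or four waves therefore average out, either in $\theta$ or by nonstationary phase in $\rho$. Thus, for test amplitudes,

$$|\Phi Y|_2\to\|Y\|,\qquad\|\Phi Y\|_*\to\|Y\|_1,\qquad|\Phi Y|_4^4\to\mathcal Q(Y).$$

In particular, $\mathcal Q$ is convex.

We say that a sequence $\Theta\in H$ *represents* $Y\in\mathcal Z$ if, for every test amplitude $Y_0$,

$$\limsup\,(\|\Theta-\Phi Y_0\|_*+|\Theta-\Phi Y_0|_4)\lesssim\|Y-Y_0\|_1 .$$

For a test amplitude $Y$, the sequence $\Phi Y$ represents $Y$.

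**Lemma 2.** *Let $\Psi\in H$ be a sequence with $N$ bounded. Along a subsequence there is a profile $Z\in\mathcal Z$ such that $|\Psi|_2\to\|Z\|$ and, whenever $\Theta$ represents $Y$,*

$$\langle\Psi,\Theta\rangle\to(Z,Y),\qquad\langle w,RL\Theta\rangle\to4(dZ/dx,dY/dx),$$

$$\liminf\,\langle E'(\Psi),\Psi-\Theta\rangle\ge\mathcal E'(Z)[Z-Y].$$

*Proof.* Let $u$ and $w_j$ be the coefficients of $e^{ijm\theta}$ in $\Psi$ and $w$, for $j\in J$. On $\rho\ge ja+\delta$ set

$$A_\pm=\tfrac12x_j^{1/2}e^{\mp iS_j}(u\mp iu'/k_j),\qquad\text{so that}\quad u=x_j^{-1/2}(A_+e^{iS_j}+A_-e^{-iS_j}).$$

Differentiation and Lemma 1(a) give $|dA_\pm/d\rho|\lesssim|w_j|+1$. Also $A_\pm=0$ at the wall. Along a subsequence the $A_\pm$ therefore converge uniformly for every $\delta>0$, and we take their limits as the components of $Z$.

By Lemma 1(c), the part of this harmonic in $\rho\le ja-\delta$ tends to zero in $|\cdot|_4$. So does the sum of the harmonics with $ja>1$. Hence $\Psi-\Phi Z\to0$ in $|\cdot|_4$ outside the $\delta$-neighborhoods of the caustics.

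By Hölder's inequality, those neighborhoods contribute $O(\delta^{1/2})$ to $|\Psi|_2^2$ and $O(\delta^{1/4})$ to $\langle\Psi^3,\Phi Y\rangle$, for a test amplitude $Y$. Averaging over the phases and letting $\delta\to0$, we find

$$|\Psi|_2\to\|Z\|,\quad\langle\Psi,\Phi Y\rangle\to(Z,Y),\quad\langle\Psi^3,\Phi Y\rangle\to\tfrac14\mathcal Q'(Z)[Y],\quad\liminf|\Psi|_4^4\ge\mathcal Q(Z).$$

Applying Eq. (11) twice gives $\langle w,RL\Phi Y\rangle\to-4(Z,d^2Y/dx^2)$. The left side is at most $\|\Psi\|_*(\|Y\|_1+o(1))$, so $A_\alpha\in H^1(0,X_j)$. Moreover,

$$3\int_0^{X_j}|A_\alpha|^4\,\frac{dx}{x}\le\mathcal Q(Z)<\infty,$$

which forces $A_\alpha(0)=0$. Thus $Z\in\mathcal Z$, and by duality $\liminf\|\Psi\|_*\ge\|Z\|_1$. This proves the lemma for $\Theta=\Phi Y$. The general case follows by approximation. ∎

**ii) Construction of the spiral.** For $\mu>\mu_1$, minimizing $\mathcal E$ over a single real component gives a positive solution $h$ of Eq. (3). Put $V=3h^2/x$. The Dirichlet operator $-4\partial_x^2+V-\mu$ is nonnegative, with kernel spanned by $h$. The difference of two positive solutions solves a linear equation with a strictly larger potential, so $h$ is unique.

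Let $Z_*$ have $A_{1,+}=h$ and all other components zero. The Hessian $\mathcal L$ of $\mathcal E$ at $Z_*$ is diagonal. It acts as $-4\partial_x^2-\mu$ plus the potential

- $3V$ on $\mathrm{Re}\,A_{1,+}$,
- $V$ on $\mathrm{Im}\,A_{1,+}$,
- $2V$ on every other component, with $V$ regarded as a function of $\rho$.

The blocks with $j=1$ are positive, apart from the rotational mode $iZ_*$. Those with $j\ge3$ are positive for $\mu<\mu_3$.

Let $\mathcal D$ be the set of $\mu$ at which a block with $j\ge3$ has a kernel. By the implicit function theorem $h$ is analytic in $\mu$. Hence so is the value at $X_j$ of the solution of that block's equation with data $(0,1)$ at $x_j=0$. This value is nonzero for $\mu<\mu_3$, so $\mathcal D$ has no finite accumulation point.

Fix $\mu\notin\mathcal D$. Approximate the finitely many negative eigenfunctions of $\mathcal L$ closely in $\mathcal Z$ by test amplitudes in the same components. Let $P$ be the orthogonal projection on their complex span. Thus $P=0$ if $\mu<\mu_3$.

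With the exact eigenfunctions, $(\mathcal Lz,(1-2P)z)$ would equal $(|\mathcal L|z,z)$. It is therefore coercive in $\|\cdot\|_1$ on $z\perp iZ_*$, and it remains so for a close enough approximation. Since $\sup n\lesssim\|\cdot\|_1^2$, the nonlinear terms of $\mathcal E'(Z_*+z)[(1-2P)z]$ are $O(\|z\|\,\|z\|_1^2)$ for $\|z\|\le1$. Hence there are $\kappa>0$ and $0<\delta_0<\|Z_*\|/2$ such that

$$\mathcal E'(Z_*+z)[(1-2P)z]\ge\kappa\|z\|_1^2\qquad\text{for } z\perp iZ_*,\ \|z\|\le\delta_0.\tag{12}$$

Choose real test functions $h_m\to h$ in $H^1_0$, and let $\varphi=2x^{-1/2}h_m\cos(S+m\theta)$. By a diagonal argument we can make the convergence so slow that

- $\varphi$ represents $Z_*$, and $\varphi_\theta/m$ represents $iZ_*$;
- $\sup(|\varphi|+|\nabla\varphi|)\lesssim1$;
- $\sup|\partial_r(h_m^2/x)|\to0$.

Let $P_R$ be the orthogonal projection on $\Phi(\mathrm{range}\,P)$. It commutes with rotations and annihilates $\varphi$ and $\varphi_\theta$.

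**Lemma 3.** *For each $0<\delta\le\delta_0$ there is $\kappa_\delta>0$ such that, for large $m$,*

$$\langle E'(\Psi),(1-2P_R)(\Psi-\varphi)\rangle\ge\kappa_\delta(1+N)$$

*for all $\Psi\in H$ with $\langle\Psi,\varphi_\theta\rangle=0$ and $\delta\le|\Psi-\varphi|_2\le\delta_0$.*

*Proof.* The test function is $\Psi-\Theta$, where $\Theta=\varphi+2P_R\Psi$. Both $N(\Theta)$ and $\sup|\nabla\Theta|$ are bounded. By Young's inequality the left side is at least $N/2-C$, so it suffices to find a positive lower bound along sequences with $N$ bounded.

For such a sequence Lemma 2 gives a profile $Z_*+z$, with $z\perp iZ_*$ and $\delta\le\|z\|\le\delta_0$. The sequence $\Theta$ represents $Z_*+2Pz$. By Lemma 2 and Eq. (12), the lower limit is at least $\kappa\|z\|_1^2\gtrsim\delta^2$. ∎

A rotating wave with $\omega=R^2\Omega$ is a zero of

$$\mathcal R=E'(\Psi)+(g/R)\,W\cdot\nabla\Psi-\omega\Psi_\theta ,$$

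where $W=W(\Psi,\omega)$ is the co-rotating solution of Eq. (7). Rotation invariance gives $\langle E'(\Psi),\Psi_\theta\rangle=0$. The condition $\langle\mathcal R,\Psi_\theta\rangle=0$ thus reads

$$\omega=g\,\langle W,K\rangle/|\Psi_\theta|_2^2,\qquad K=R^{-1}\Psi_\theta\nabla\Psi.\tag{13}$$

In particular, no pattern can rotate if $g=0$.

Fix a large $m$. Take increasing finite-dimensional rotation-invariant spaces $H_\nu\subset H$, with dense union, that contain $\varphi$ and the range of $P_R$. Let $\Sigma_\nu$ be the orthogonal complement of $\varphi_\theta$ in $H_\nu$, and consider the ball $|\Psi-\varphi|_2\le\delta_0$ in $\Sigma_\nu$.

In this ball $\Psi_\theta$ is orthogonal to $\Psi$, $\varphi$ and $P_R\Psi$. On its boundary, Lemma 3 and Eq. (10) therefore give, for every $\omega$,

$$\langle\mathcal R,(1-2P_R)(\Psi-\varphi)\rangle\ge(\kappa_{\delta_0}-CR^{-1/2})(1+N)>0.\tag{14}$$

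The right side of Eq. (13) is bounded on the ball, uniformly in $\omega$. Apply Brouwer's theorem on the product of the ball with a long interval of $\omega$. Since $1-2P_R$ is a self-adjoint involution of $\Sigma_\nu$, we obtain $(\Psi,\omega)$ satisfying Eq. (13) with $\mathcal R\perp\Sigma_\nu$.

Now $\langle\Psi_\theta,\varphi_\theta\rangle=m^2\langle\Psi,\varphi\rangle>0$, so $\Psi_\theta$ and $\Sigma_\nu$ span $H_\nu$. Hence $\mathcal R\perp H_\nu$. Testing with $\Psi$ gives $N=\mu|\Psi|_2^2\lesssim1$, and Eq. (13) then bounds $\omega$ independently of $\nu$.

As $\nu\to\infty$, a subsequence of $\Psi$ converges weakly in $H^2$ and strongly in $W^{1,4}$, while $W$ converges weakly in $L^4$. The limit solves $\mathcal R=0$, and it is smooth by elliptic regularity.

Put $\zeta=\Psi-\varphi$. Inequality (14), with any $\delta$ in place of $\delta_0$, shows that $|\zeta|_2\to0$. By Eq. (10), $\langle E'(\Psi),\zeta\rangle\to0$. By Lemma 2 and the bound on $\varphi$, also $\langle E'(\varphi),\zeta\rangle\to0$. But

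$$\langle E'(\Psi)-E'(\varphi),\zeta\rangle\ge\|\zeta\|_*^2-\mu|\zeta|_2^2+\tfrac14|\zeta|_4^4 .$$

Together with Lemma 1(b), this gives

$$\|\zeta\|_*+|\zeta|_4+|\nabla\zeta|_4\to0.\tag{15}$$

Lemma 1(a,c) then gives uniform convergence away from the caustics. This proves Eq. (4).

**iii) Frequency of rotation.** By Eq. (15), $|\Psi_\theta|_2^2/R^2\to a^2\int h^2dx$. It remains to evaluate $\langle W,K\rangle$ in Eq. (13).

Let $\chi_0(\rho)$ be a smooth cutoff, equal to $0$ for $\rho\le a/3$ and to $1$ for $\rho\ge a/2$. For $j\in J$ let $u_j$ be the coefficient of $e^{ijm\theta}$ in $\chi_0\Psi$, and $w_j$ that in $w$. Put

$$\Psi_j=u_je^{ijm\theta}+\text{c.c.},\quad\Psi_s=\Psi-\sum\Psi_j,\quad M_j=|u_j|+|u_j'|,\quad M_s=|\Psi_s|+|\nabla\Psi_s| .$$

Lemma 1 and Eq. (15) give the following bounds.

- $M_1$ is bounded in $|\cdot|_4$, and uniformly away from its caustic.
- For $j>1$, $M_j$ tends to zero in $|\cdot|_4$, and uniformly away from its caustic.
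- $|M_j|_8\lesssim R^{1/4}$ and $|M_s|_8=o(R^{-1/4})$.

Since the caustics are disjoint,

$$|M_iM_j|_4\to0\ \ (i\ne j),\qquad|M_sM_j|_4\to0,\qquad|M_s^2|_4\to0.\tag{16}$$

By Eq. (9), $|W|_{4/3}+|\nabla W|_{4/3}\lesssim1$. We may therefore replace $K$ by $\sum_jR^{-1}\partial_\theta\Psi_j\nabla\Psi_j$.

Up to a gradient, which is orthogonal to $W$, the $j$th term of this sum is $K_j\hat e_\theta$, with $K_j=2j^2a^2|u_j|^2/\rho$. So only the angular mean $W_0(r)$ of $W\cdot\hat e_\theta$ contributes. It obeys

$$Pr\,(c^2-\partial_r^2-r^{-1}\partial_r+r^{-2})W_0=F_0:=-\frac1{2\pi r}\int_0^{2\pi}w\Psi_\theta\,d\theta .$$

Hence

$$Pr\,c^2\langle W_0,K_j\rangle=\langle F_0,K_j\rangle-Pr\langle W_0',K_j'\rangle-Pr\langle W_0,K_j/r^2\rangle .$$

The last two terms tend to zero, because $|K_j|_4\lesssim R^{1/2}$ and $|K_j'|_4\to0$. To see the latter, split $u_j$ into its parts $u_\varphi$ and $u_\zeta$ from $\varphi$ and $\zeta$:

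$$(|u_j|^2)'=(|u_\varphi|^2)'+2\,\mathrm{Re}(\bar u_\zeta u_j'+\bar u_\varphi u_\zeta').$$

The first term tends to zero uniformly by the choice of $h_m$. In the others, $u_j'$ and $u_\varphi$ are bounded, $|u_\zeta|_4\to0$ and $\sup|u_\zeta'|\to0$.

In $\langle F_0,K_j\rangle$, Eq. (16) allows us to replace $\Psi_\theta$ by $\partial_\theta\Psi_j$. We obtain

$$Pr\,c^2\langle W,K\rangle=-2\sum_j(ja)^3I_j+o(1),\qquad I_j=\int_0^1|u_j|^2\,\mathrm{Im}(w_j\bar u_j)\,\frac{d\rho}{\rho}.\tag{17}$$

We cannot simply insert Eq. (4) here, because part of $I_1$ concentrates at the caustic. Instead we eliminate the cubic factor by means of the equation for $\Psi$.

Writing $F=-w\nabla\varphi-w\nabla\zeta$ in Eq. (9) gives $|W|_4\lesssim R^{1/2}+R|\nabla\zeta|_4=o(R)$. Thus $R^{-1}|W\cdot\nabla\Psi|_2\to0$, and Eq. (13) gives $|\omega\Psi_\theta|_2\to0$. Consequently

$$RLw=\mu\Psi-\Psi^3+o(1)\quad\text{in }|\cdot|_2.\tag{18}$$

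Since $|\Psi|_6^3\lesssim R^{1/2}$, the norm $|Lw|_2$ is bounded. By the interior energy estimate, $\nabla w$ is bounded in $|\cdot|_2$ away from the wall.

Let $\chi(\rho)$ be a cutoff equal to $1$ near $\rho=ja$. Take its support inside $(a/2,1)$ and away from the other caustics, and put $\gamma=\chi/\rho^2$. On this support, Eqs. (16) and (18) give

$$3|u_j|^2u_j=\mu u_j-RL_jw_j+e_j,$$

where $L_j$ is the radial part of $L$ for this harmonic. The error $e_j$ is bounded in $L^2(\rho\,d\rho)$, and $e_1\to0$. For $j>1$ we have $w_j\to0$ in the same space, so the product of $w_j$ and $e_j$ is negligible for every $j$.

Use $\mathrm{Im}(\bar w_jL_jw_j)=r^{-1}(r\,\mathrm{Im}\,\bar w_jw_j')'$ and integrate by parts. The part of $3I_j$ carrying the factor $\chi$ becomes

$$\mu\int\gamma\,\mathrm{Im}(w_j\bar u_j)\,\rho\,d\rho-\int\frac{d\gamma}{d\rho}\,\mathrm{Im}(\bar w_jw_j')\,\rho\,d\rho+o(1).\tag{19}$$

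For $j>1$ this tends to zero, and so does the part carrying $1-\chi$.

For $j=1$, Eqs. (11) and (15) show that in $L^2(\rho\,d\rho)$

$$u_1-x^{-1/2}he^{iS}\to0,\qquad w_1-2ix^{-1/2}h'e^{iS}\to0 .$$

The first limit is also uniform on the support of $1-\chi$.

The second integral in Eq. (19) is continuous under $L^2$ perturbations of $w_1$ whose derivatives stay bounded in $L^2$, as one integration by parts shows. We may thus evaluate it on $2ix^{-1/2}ye^{iS}$, with $y$ a test function, and then let $y\to h'$ in $L^2$. This gives

$$3I_1\to\int_0^X\left[(1-\chi)\frac{6h^3h'}{\rho^2x}+\gamma\,(\mu h^2)'-4h'^2\frac{d\gamma}{dx}\right]dx .$$

By Eq. (3), $(4h'^2+\mu h^2)'=6h^3h'/x$. Integrating by parts, with $\rho^2=a^2+x^2$, we find

$$3I_1\to\frac{4h'(0)^2}{a^2}+\int_0^X\frac{6h^3h'}{\rho^2x}\,dx=\frac{4h'(0)^2}{a^2}+\frac32\int_0^X\frac{(a^2+3x^2)h^4}{x^2\rho^4}\,dx .$$

Substitution in Eqs. (17) and (13) gives Eq. (5) and completes the proof of Theorem 1. ∎

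The term in $h'(0)^2$ is the contribution of the caustic. It would be missed by applying a solvability condition to the outer solution (4) alone, although it dominates as $\mu\downarrow\mu_1$.

**iv) Spontaneous formation of the spiral.** We now consider time-dependent solutions in the symmetry class, with $|W(0)|_2\le R$. This includes a mean flow initially at rest. Distances are measured in $|\cdot|_2$.

**Theorem 2.** *Let $\mu_1<\mu<\mu_3$.*

*(a) For each $\delta>0$ there is a time $T$ such that the following holds for large $m$. A solution starting within $\delta_0/3$ of the spiral of Theorem 1 stays within $\delta$ of the set of its rotations for all $\tau\ge T$.*

*(b) If also $\mu<4\mu_1$, there is an open dense set $\mathcal B\subset\mathcal Z$ with the following property. For every test amplitude $Z_0\in\mathcal B$ and every $\delta>0$ there are $\eta,T>0$ such that, for large $m$, every solution with $|\Psi(0)-\Phi Z_0|_2\le\eta$ stays within $\delta$ of the set of rotations of the spiral, or of its mirror image, for all $\tau\ge T$.*

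The set $\mathcal B$ contains arbitrarily small test amplitudes. The spiral therefore grows out of the conducting state, in a time $t=O(R^2)$ of the order of the horizontal diffusion time.

*Proof.* Equation (6) gives

$$\tfrac12\frac{d}{d\tau}|\Psi|_2^2+N=\mu|\Psi|_2^2,\qquad\text{with } N\ge4|\Psi|_2^4 .$$

So $|\Psi|_2$ and $\int_s^{s+1}N\,d\tau$ are bounded uniformly in $s$ and $m$. By Eq. (8) and Duhamel's formula,

$$\int_s^{s'}R^{-1}|W|_2\,d\tau\lesssim R^{-1/2}(1+s'-s).\tag{20}$$

The same estimates put $|W|_2$ and $|\Psi^2|_2$ in $L^3_{\rm loc}(d\tau)$. The standard semigroup estimate for $\Psi$ in $H^{9/4}$ then shows that solutions are global.

(a) Since $|\zeta|_2\to0$, we may use the distance $d(\tau)$ to the rotations of $\varphi$. The nearest rotation satisfies the orthogonality condition of Lemma 3, and here $P_R=0$. While $\delta/3\le d\le\delta_0$, that lemma and Eq. (10) bound the upper right derivative of $d^2/2$ by

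$$-\kappa_{\delta/3}+CR^{-1}|W|_2 .$$

By Eq. (20), for large $m$, a solution with $d\le\delta_0/2$ reaches $d\le\delta/3$ within the time $\delta_0^2/\kappa_{\delta/3}$. It never exceeds $2\delta/3$ afterwards.

(b) We first study the limiting flow $Z_\tau=-\mathcal E'(Z)$. This is a semilinear heat system with precompact trajectories in $\mathcal Z$, and its energy is analytic with Fredholm Hessian. By the Łojasiewicz–Simon theorem [14], each trajectory converges to a single equilibrium.

At an equilibrium each component solves a linear Dirichlet problem with a nonnegative potential. Since $\mu<\mu_3$, the components with $j\ge3$ vanish. Since $\mu<4\mu_1$, the other two, $A$ and $B$, are zero or positive up to constant phases. If exactly one is nonzero it equals $h$, and we have a spiral of one handedness or the other.

If both are positive, then

$$-4(A-B)''+\big[3(A^2-AB+B^2)/x-\mu\big](A-B)=0 .$$

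So $A-B$ is zero or has one sign, again because $\mu<4\mu_1$. Cross-multiplying the equations for $A$ and $B$ gives $\int(A^2-B^2)AB\,dx/x=0$. Hence $A=B=h/\sqrt3$.

This standing pattern is unstable, since the Hessian in the direction $(h,-h)$ equals $-4\int h^4dx/x$. The state $Z=0$ is also unstable, since $\mu>\mu_1$.

Let $\mathcal B$ be the open set of data whose trajectories come closer than $\delta_0/4$, in $\|\cdot\|$, to one of the two circles of spirals. We show that it is dense by the usual invariant-cone argument [15].

At an unstable equilibrium, let $-\lambda<0$ be the lowest eigenvalue of the Hessian and $P_0$ its eigenprojection. Take a small closed ball $\mathcal U\subset\mathcal Z$ about the equilibrium. The difference $z$ of two trajectories in $\mathcal U$ obeys the linearized equation, up to a term that is small as an operator on $L^2$. By the spectral gap, the cone $\|P_0z\|>\|(1-P_0)z\|$ is invariant, and in it $\|P_0z\|$ grows at least as $e^{\lambda\tau/2}$.

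For an integer $k$, consider the closed set of data whose trajectories lie in $\mathcal U$ for all $\tau\ge k$. The derivative of the time-$k$ map has dense range in $L^2$, by backward uniqueness for the adjoint equation. If the set had an interior point, it would therefore contain two data whose difference at time $k$ lies in the cone. The exponential growth makes this impossible.

Finitely many balls $\mathcal U$ cover the unstable equilibria. The complement of $\mathcal B$ thus lies in a countable union of nowhere dense sets, and $\mathcal B$ is dense by Baire's theorem.

Finally, let $Z(\tau)$ start at a test amplitude $Z_0\in\mathcal B$ and be within $\delta_0/4$ of a spiral at time $T_1$. This trajectory is continuous in $\mathcal Z$ and $C^1$ in its dual. Truncate its sine series and approximate the sines by test amplitudes. For any $\eta>0$ we obtain a $C^1$ path $Y(\tau)$, in a finite-dimensional space of test amplitudes, such that on $[0,T_1]$

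$$\|Y-Z\|_1\le\eta,\qquad|(Y_\tau,z)+\mathcal E'(Y)[z]|\le\eta\|z\|_1\quad\text{for all }z\in\mathcal Z.$$

We claim that for large $m$, uniformly in $\tau\le T_1$ and in $\Psi$ with $|\Psi|_2$ bounded,

$$\langle E'(\Psi)+\Phi Y_\tau,\Psi-\Phi Y\rangle\ge-\mu|\Psi-\Phi Y|_2^2-\eta^2.\tag{21}$$

A violating sequence would have $N$ bounded, by Young's inequality. Along a subsequence the times converge and $\Psi$ has a profile $Y+z$. By Lemma 2 and the convexity of $\mathcal Q$, the left side then has lower limit at least

$$\|z\|_1^2-\mu\|z\|^2-\eta\|z\|_1\ge-\mu\|z\|^2-\eta^2/4,$$

which is a contradiction.

Equations (6), (10), (20) and (21), with Gronwall's inequality, give

$$|\Psi-\Phi Y|_2^2\le Ce^{2\mu T_1}(1+T_1)\,\eta^2+o(1)\qquad\text{on }[0,T_1].$$

For small $\eta$, $\Psi(T_1)$ therefore lies within $\delta_0/2$ of a rotation of $\varphi$ or of its mirror image. The argument of (a), started at $T_1$, completes the proof. ∎

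In summary, the spontaneous formation of rotating spirals in the model (1), (2), found numerically in Ref. [3], is established here as a theorem in large cells near onset, with the shape (4) and the frequency (5). The results hold for every fixed mean flow coupling, including the values $g_m=50$, $c^2=10$ used there. They separate the roles of the different terms: the cubic term selects a handed pattern, the mean flow makes it rotate, and the quadratic term is needed for neither.

The regime is different from that of the simulation in Ref. [3]. We require $g_2=f=0$, $\epsilon=O(R^{-2})$ and a large number of arms, for which we give no explicit bound. Attraction is proved only within the symmetry class, and we expect the quiescent core to be unstable to perturbations that break this symmetry. A proof for three-armed spirals at $\epsilon=0.3$, and for their formation from hexagons, remains open.
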